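\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\dis}{dis}

\title{Sharp upper bounds on the\\Gromov--Hausdorff distance between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gromov--Hausdorff distance between unit spheres $S^n$ and $S^k$ with the geodesic metric, where $1\le n<k$, has so far been computed only for $n=1$ and for $k=n+1$.

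We show that it equals $\frac12\arccos\bigl(\frac{-1}{n+1}\bigr)$ whenever $n$ is large and $k-n\le 2\lfloor\log_2(n+1)\rfloor$, and also when $(n,k)=(2,4)$. This value remains correct up to $O(1/n)$ until $k-n$ reaches a positive multiple of $n$. We also prove that for all $3\le n<k$, the gap between the distance and its trivial upper bound $\pi/2$ is $\sqrt{(n/k)\log(ek/n)}$ up to absolute constants. We find the leading constant when both $n$ and $k/n$ tend to infinity.
\end{abstract}

\section{Introduction}

The Gromov--Hausdorff distance $\dgh(X,Y)$ records the smallest error with which the points of two compact metric spaces can be matched while preserving distances \cite{BBI}. It is rarely known exactly, even for unit spheres with the geodesic metric.

The study of $\dgh(S^n,S^k)$ was begun by Lim, M\'emoli, and Smith \cite[Theorem B]{LMS}, who proved that
\begin{equation}\label{eq:lms}
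2\dgh(S^n,S^k)\ \ge\ \zeta_n:=\arccos\left(\frac{-1}{n+1}\right)\qquad\text{for all }1\le n<k .
\end{equation}
They showed that equality holds for $(n,k)=(1,2),(1,3),(2,3)$. Further lower bounds, based on Vietoris--Rips complexes, were found in \cite{polymath}. Harrison and Jeffs \cite{HJ} then computed $\dgh(S^1,S^k)$ for every $k$ and proved the general bound $2\dgh(S^n,S^k)\le\frac{\pi k}{k+1}$. For fixed $n\ge2$ they improved this to $\pi-2\dgh(S^n,S^k)=\Omega(k^{-1/2})$, which is the correct order for $n=2$, and they conjectured that the correct order is always $k^{-1/n}$.

Since then there has been progress at both ends of the range of $k$. Rodr\'iguez Mart\'in \cite{RM} proved equality in \eqref{eq:lms} for $(n,k)=(3,4)$, and Kim, Lim, and M\'emoli \cite{KLM} proved it whenever $k=n+1$. The latter authors also introduced joins of correspondences, which give $2\dgh(S^n,S^k)\le\frac\pi2+O\bigl(\frac{k-n}{n}\bigr)$. At the other end, Lim, M\'emoli, and Wang \cite[Main Theorem]{LMWa} proved that
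\begin{equation}\label{eq:lmw}
\pi-2\dgh(S^n,S^k)\ \le\ 2\sqrt{\frac nk}\left(\frac\pi2+\sqrt{\log\frac{ek}{n}}\right)\qquad\text{for all }1\le n<k,
\end{equation}
which rules out the conjectured order for $n\ge3$. We give new upper bounds on the distance that meet \eqref{eq:lms} at one end and \eqref{eq:lmw} at the other.

\paragraph{Quantitative results.}
The Hurwitz--Radon function is given on powers of two by $\rho(2^{4i+j})=8i+2^j$ for $0\le j\le3$. Put
\[
\rho_n:=\rho\bigl(2^{\lfloor\log_2(n+1)\rfloor}\bigr),\qquad\text{so that}\qquad 0\le\rho_n-2\lfloor\log_2(n+1)\rfloor\le2 .
\]

\begin{theorem}\label{thm:exact}
There is an integer $n_0$ such that for all $n\ge n_0$ and $n<k\le n+\rho_n$,
\[
2\dgh(S^n,S^k)=\arccos\left(\frac{-1}{n+1}\right).
\]
\end{theorem}

Harrison and Jeffs \cite[Section 7]{HJ} asked how $\dgh(S^n,S^{n+m})$ behaves for fixed $m$ as $n\to\infty$. The limit is $\pi/4$ by \cite{KLM}, and Theorem~\ref{thm:exact} gives the exact value for all large $n$. The corresponding statement for the Vietoris--Rips lower bound was proved, in the same range of $k$ and for all $n$, by Lim, M\'emoli, and Wang \cite[Theorem B]{LMWb}.

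If we settle for the first two terms of the expansion of $\zeta_n$, the range of $k$ becomes much longer.

\begin{theorem}\label{thm:linear}
For every $\delta>0$ there is $b>0$ such that for all $n<k\le(1+b)n$,
\[
\frac\pi2+\frac1{n+1}\ \le\ 2\dgh(S^n,S^k)\ \le\ \frac\pi2+\frac{1+\delta}{n}.
\]
\end{theorem}

Thus $\dgh(S^n,S^k)$ tends to $\pi/4$ even when $k/n$ tends to certain constants greater than one. This was known only for $k/n\to1$. By \eqref{eq:lmw}, it fails once $k/n$ exceeds an absolute constant.

Our $n_0$ is enormous, but a separate argument settles the smallest open pair of dimensions.

\begin{theorem}\label{thm:24}
We have $2\dgh(S^2,S^4)=\arccos(-\frac13)$.
\end{theorem}

To our knowledge, Theorems~\ref{thm:exact} and~\ref{thm:24} give the first exact values with $n\ge2$ and $k\ge n+2$.

\paragraph{Asymptotic results.}
Our last theorem shows that \eqref{eq:lmw} has the right order for every $n\ge3$. Only the lower bounds on $\pi-2\dgh$ in it are new.

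\begin{theorem}\label{thm:order}
For all $3\le n<k$ we have, with absolute implied constants,
\[
\pi-2\dgh(S^n,S^k)=\Theta\left(\sqrt{\frac nk\log\frac{ek}{n}}\right).
\]
More precisely, as $k/n\to\infty$, uniformly in $n\ge3$,
\[
(2-o(1))\sqrt{\frac{(n-2)\log(k/n)}{k}}\ \le\ \pi-2\dgh(S^n,S^k)\ \le\ (2+o(1))\sqrt{\frac{n\log(k/n)}{k}} .
\]
\end{theorem}

\begin{corollary}
If $n\to\infty$ and $k/n\to\infty$, then $\pi-2\dgh(S^n,S^k)=(2+o(1))\sqrt{(n/k)\log(k/n)}$.
\end{corollary}

In particular, the order that replaces $k^{-1/n}$ for fixed $n\ge3$ is $\sqrt{(\log k)/k}$. Together with the cases $n=1,2$ from \cite{HJ}, this determines the gap up to absolute constants for all pairs of positive dimensions. We do not determine the leading constant for fixed $n$.

\paragraph{Our methods.}
The optimal correspondences of \cite{LMS,RM,KLM} send a neighborhood of a pole of $S^{n+1}$ toward the vertices of a regular simplex in $S^n$. In $S^k$ the two poles become a great sphere of dimension $k-n-1$, so we need a family of simplices indexed by that sphere. For Theorem~\ref{thm:exact} we use Hurwitz--Radon matrices, which were used to build such families in \cite{LMWb}, and we put the simplex in random position to gain metric control. For Theorem~\ref{thm:linear} we use random matrices.

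The main new ingredient is the passage from these simplices to the identity map on the equator $S^n$. It is governed by a tournament on a set of orthogonal subspaces, and it leaves enough room that only short estimates are needed. Theorem~\ref{thm:order} follows the strategy of \cite[Theorem 3.1]{HJ}, with a random covering in place of the cross-polytope.

\section{Background}\label{sec:background}

We write $d(\cdot,\cdot)$ for the geodesic metric on any sphere. A relation $R\subseteq S^n\times S^k$ is a \emph{correspondence} if it projects onto both factors. Its \emph{distortion} $\dis(R)$ is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$, and $2\dgh(S^n,S^k)$ is the infimum of the distortions of all correspondences \cite[Theorem 7.3.25]{BBI}.

As in \cite{LMS}, our correspondences are \emph{odd}, meaning that $R=-R$. Replacing $(x',y')$ by $(-x',-y')$ changes the sign of $d(x,x')-d(y,y')$, so for odd $R$,
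\begin{equation}\label{eq:odd}
\dis(R)=\sup_{(x,y),(x',y')\in R}\bigl(d(x,x')-d(y,y')\bigr).
\end{equation}

Put $N=n+1$ and $r=k-n$. We write points of $S^k$ as $y=(p,z)\in\R^N\oplus\R^r$, set $\hat z=z/|z|$ when $z\ne0$, and identify $S^n$ with the \emph{equator} $\{z=0\}$. Given two points $y=(p,z)$ and $y'=(p',z')$, we abbreviate
\[
d=d(y,y'),\qquad c=\cos d,\qquad s=\sin d .
\]
Since $|y'-cy|=s$, we have
\begin{equation}\label{eq:half}
|p'-cp|\le s,\qquad\text{and hence}\qquad \ip{X}{p'}\ge c\ip{X}{p}-s|X|\quad\text{for all }X\in\R^N.
\end{equation}
The same holds with $y$ and $y'$ exchanged. We will often use the fact that, for $d\le\pi/2$, the inequality $\ip{x}{x'}\ge-s$ is equivalent to $d(x,x')\le\frac\pi2+d$.

We also need two standard facts. First, if $\xi$ is uniform on $S^{D-1}$ and $|e|\le1$, then
\begin{equation}\label{eq:cap}
\Pr\bigl(|\ip{\xi}{e}|>\tau\bigr)\le2e^{-D\tau^2/2}
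\end{equation}
(see \cite[Lemma 2.2]{Ball}). Second, comparing volumes in $\R^D$ shows that for $0<\kappa\le1$ the sphere $S^{D-1}$ has a geodesic $\kappa$-net with at most $(1+\pi/\kappa)^D$ points.

\section{Correspondences induced by fields of simplices}

Fix $\eta=1/400$. We begin with a theorem of Erd\H os \cite{Erdos} on tournaments.

\begin{lemma}\label{lem:tournament}
For some $L$ there is a tournament on $[L]$ with the following property. For every $S\subseteq[L]$ with $|S|\le\eta^{-2}$, there is a vertex $l(S)\notin S$ such that $j\to l(S)$ for all $j\in S$.
\end{lemma}
\begin{proof}
Let $h=\eta^{-2}$. A random tournament fails with probability at most $\binom Lh(1-2^{-h})^{L-h}$, which is less than one for large $L$.
\end{proof}

We fix this tournament and the function $l$, so that $L$ is an absolute constant.

\begin{definition}\label{def:field}
An \emph{$\varepsilon$-field in $\R^N$ over $S^{r-1}$} assigns to each $z\in S^{r-1}$ a finite set $\Delta(z)\subseteq S^{N-1}$ whose convex hull contains the origin, in such a way that $\Delta(-z)=-\Delta(z)$ and
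\begin{equation}\label{eq:field}
\ip{v}{v'}\ge-\varepsilon-\eta|z-z'|-\tfrac14|z-z'|^2\qquad\text{for all }v\in\Delta(z),\ v'\in\Delta(z').
\end{equation}
A \emph{frame} for the field is a list of linear isometric embeddings $H_1,\dots,H_L\colon\R^r\to\R^N$ with mutually orthogonal images, such that $|H_j^\tr v|\le\eta$ for all $j$, all $z$, and all $v\in\Delta(z)$.
\end{definition}

\begin{theorem}\label{thm:induced}
Let $0<\varepsilon\le\frac1{20}$. If there is an $\varepsilon$-field in $\R^{n+1}$ over $S^{k-n-1}$ with a frame, then $2\dgh(S^n,S^k)\le\arccos(-\varepsilon)$.
\end{theorem}

\begin{proof}
For $p\in\R^N$ with $|p|\le1$, the set $S(p)=\{j:|H_j^\tr p|>\eta\}$ has at most $\eta^{-2}$ elements. Put $l(p)=l(S(p))$. Then $l(-p)=l(p)$, and
\begin{equation}\label{eq:light}
|H_j^\tr p|\le\eta\qquad\text{whenever }j=l(p)\text{ or }l(p)\to j .
\end{equation}
Let $R$ consist of the following three kinds of pairs $(x,y)$, where $y=(p,z)$.
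\begin{itemize}
\item \emph{Equatorial pairs:} $z=0$ and $x=p$.
\item \emph{Inner pairs:} $|p|\le\frac12$ and $x=X/|X|$, where $X=v+\frac1{10}p$ for some $v\in\Delta(\hat z)$ with $\ip vp\ge0$. Note that $1\le|X|\le1.05$.
\item \emph{Outer pairs:} $|p|>\frac12$, $z\ne0$, and $x=\frac45\bar p+tw$, where
\[
l=l(p),\qquad \bar p=p-H_lH_l^\tr p,\qquad w=H_l\hat z,\qquad t=\sqrt{1-\tfrac{16}{25}|\bar p|^2}.
\]
Here $x$ is a unit vector because $\bar p\perp w$, and $|\bar p-p|\le\eta$ by \eqref{eq:light}.
\end{itemize}
The vertex $v$ required for an inner pair exists because the convex hull of $\Delta(\hat z)$ contains the origin. So $R$ is an odd correspondence. Inner pairs satisfy $\ip Xp\ge\frac1{10}|p|^2$, and outer pairs satisfy
\begin{equation}\label{eq:gain}
\ip xp\ge\tfrac45\bigl(\tfrac14-\eta^2\bigr)-\eta>0.19 .
\end{equation}
In particular, $\ip xp\ge0$ for every pair in $R$.

Take $(x,y),(x',y')\in R$, and mark all data of the second pair with primes. By \eqref{eq:odd}, we must show that $d(x,x')\le\arccos(-\varepsilon)+d$. This is trivial if $d\ge\pi-\arccos(-\varepsilon)$, so assume otherwise. Then $c>0$. Up to exchanging the two pairs, there are five cases. In all but the second we prove the stronger bound $d(x,x')\le\frac\pi2+d$.
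\smallskip

\noindent\textbf{Case 1:} $(x',y')$ is equatorial.\\
By \eqref{eq:half}, $\ip x{x'}=\ip x{p'}\ge c\ip xp-s\ge-s$.
\smallskip

\noindent\textbf{Case 2:} both pairs are inner.\\
Since $|z||z'|\ge\frac34$, we have
\[
\tfrac34|\hat z-\hat z'|^2\le|z-z'|^2\le|y-y'|^2=2(1-c)\le2s^2 .
\]
Thus \eqref{eq:field} gives $\ip v{v'}\ge-\varepsilon-(2\eta+\frac23)s$. By \eqref{eq:half}, each of $\ip v{p'}$, $\ip{v'}p$ and $\ip p{p'}$ is at least $-s$. Therefore
\[
\ip X{X'}\ge-\varepsilon-\bigl(2\eta+\tfrac23+\tfrac2{10}+\tfrac1{100}\bigr)s\ge-\varepsilon-0.9s .
\]
The same lower bound holds for $\ip x{x'}$, since $|X||X'|\ge1$. On the other hand, $c\ge1-s$ and $\sqrt{1-\varepsilon^2}\ge1-\varepsilon$, so
\[
\cos\bigl(\arccos(-\varepsilon)+d\bigr)=-\varepsilon c-\sqrt{1-\varepsilon^2}\,s\le-\varepsilon-(1-2\varepsilon)s\le-\varepsilon-0.9s .
\]

\noindent\textbf{Case 3:} $(x,y)$ is inner and $(x',y')$ is outer.\\
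We have $|\ip v{w'}|\le\eta$ by the definition of a frame, and $|\ip{p'}{w'}|\le\eta$ by \eqref{eq:light}. So \eqref{eq:half} gives
\[
\ip X{\bar p'}\ge\tfrac1{10}c|p|^2-1.05(s+\eta)\qquad\text{and}\qquad\ip X{w'}\ge-\eta-\tfrac1{10}(s+\eta).
\]
Since $0\le t'\le1$, it follows that
\[
\ip X{x'}\ge-s+\bigl(0.06s+0.08c|p|^2-2\eta\bigr).
\]
If $s\ge\frac14$, the term in parentheses is positive. If $s<\frac14$, then $c|p|\ge|p'|-s>\frac14$, so $0.08c|p|^2>0.005=2\eta$ and it is again positive. As $|X|\ge1$, we conclude that $\ip x{x'}\ge-s$.
\smallskip

\noindent\textbf{Case 4:} both pairs are outer and $l\ne l'$.\\
By symmetry we may assume that $l\to l'$. The images of $H_l$ and $H_{l'}$ are orthogonal, so $\ip x{w'}=\frac45\ip p{w'}$, and this is at least $-\eta$ by \eqref{eq:light}. Using \eqref{eq:half} and \eqref{eq:gain},
\[
\ip x{x'}\ge\tfrac45(0.19c-s-\eta)-\eta\ge-s+0.15(c+s)-2\eta\ge-s .
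\]

\noindent\textbf{Case 5:} both pairs are outer and $l=l'$.\\
Let $\xi=(\frac45\bar p,t\hat z)\in S^k$, and define $\xi'$ likewise. Then $\ip\xi{\xi'}=\ip x{x'}$. Since $t\ge|z|$,
\[
\ip\xi y\ge\tfrac45|\bar p|^2+|z|^2\ge\tfrac45(1-\eta^2)>\cos\tfrac\pi4 .
\]
Hence $d(\xi,y)<\frac\pi4$, and likewise $d(\xi',y')<\frac\pi4$. The triangle inequality gives $d(x,x')\le\frac\pi2+d$.
\end{proof}

\begin{remark}
The tournament is used only in Case 4. Without it, $p$ could point along $-w'$ while $p'$ points along $-w$, and then $x$ and $x'$ could be antipodal with $d$ well below $\pi/2$. This is the analogue of the extremal ``swapped-anchor'' configuration of \cite{KLM}. Our choice of $l(p)$ prevents it from occurring.
\end{remark}

\section{Spheres of nearby dimensions: proving Theorems~\ref{thm:exact} and~\ref{thm:linear}}

Both lower bounds follow from \eqref{eq:lms}, since $\zeta_n=\frac\pi2+\arcsin\frac1{n+1}$. It remains to construct fields. Throughout this section, $\gamma=\ip z{z'}$ for $z,z'\in S^{r-1}$, so that $\frac14|z-z'|^2=\frac{1-\gamma}2$.

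\subsection{Hurwitz--Radon fields}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:induced}, it suffices to construct a $\frac1N$-field with a frame when $N$ is large and $r\le\rho_n$. Let $D=2^{\lfloor\log_2N\rfloor}$ and $a=N-D$, so that $2a<N<2D$. By the Hurwitz--Radon theorem (see \cite{Shapiro}), there are $C_1,\dots,C_r\in O(D)$ such that $J_{\alpha\beta}=C_\alpha^\tr C_\beta$ is antisymmetric whenever $\alpha\ne\beta$. Thus $C(z)=\sum_\alpha z_\alpha C_\alpha$ is orthogonal for every $z\in S^{r-1}$.

Let $v_0,\dots,v_N\in S^{N-1}$ be the vertices of a regular simplex. Let $T$ be the isometry that exchanges $a$ disjoint pairs of vertices and fixes the others. Its $(-1)$-eigenspace has dimension $a$, so we may write $\R^N=\R^D\oplus\R^a$ with $v_i=(v_i^+,v_i^-)$ and $Tv_i=(v_i^+,-v_i^-)$.

We claim that after applying a suitable $O\in O(D)$ to the first summand,
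\begin{equation}\label{eq:generic}
|\ip{v_i^+}{J_{\alpha\beta}v_j^+}|\le\eta/r\qquad\text{for all }i,j\text{ and all }\alpha\ne\beta .
\end{equation}
Choose $O$ uniformly at random and condition on $Ov_j^+$, which we may assume is nonzero. The vector $J_{\alpha\beta}Ov_j^+$ lies in the hyperplane orthogonal to $Ov_j^+$. The projection of $Ov_i^+$ to this hyperplane is uniform on a sphere of radius at most one. So by \eqref{eq:cap}, the probability that \eqref{eq:generic} fails is at most $2r^2(N+1)^2e^{-(D-1)\eta^2/(2r^2)}$. This tends to zero because $r=O(\log N)$, which proves the claim.

Now define
\[
v_i(z)=\bigl(C(z)v_i^+,\,v_i^-\bigr),\qquad\Delta(z)=\{v_0(z),\dots,v_N(z)\}.
\]
Each $\Delta(z)$ is a regular simplex. If $Tv_i=v_j$ then $v_i(-z)=-v_j(z)$, so $\Delta(-z)=-\Delta(z)$. Since $\sum_{\alpha\ne\beta}z_\alpha z_\beta J_{\alpha\beta}=0$, expanding the inner product gives
\[
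\ip{v_i(z)}{v_j(z')}=\frac{1+\gamma}2\ip{v_i}{v_j}-\frac{1-\gamma}2\ip{v_i}{Tv_j}+\sum_{\alpha\ne\beta}z_\alpha(z'_\beta-z_\beta)\ip{v_i^+}{J_{\alpha\beta}v_j^+}.
\]
The first term is at least $-\frac1N$ and the second is at least $-\frac14|z-z'|^2$. By \eqref{eq:generic}, the sum has absolute value at most $\frac\eta r\|z\|_1\|z-z'\|_1\le\eta|z-z'|$. Hence $\Delta$ is a $\frac1N$-field.

For the frame, let the columns of $H_1,\dots,H_L$ be $Lr$ columns of a uniformly random matrix in $O(N)$. By \eqref{eq:cap}, with probability tending to one, every column has inner product at most $\eta/(2r)$ in absolute value with each of the $(r+1)(N+1)$ vectors $(C_\alpha v_i^+,0)$ and $(0,v_i^-)$. Each $v_i(z)$ is a linear combination of these vectors whose coefficients have $\ell_1$-norm at most $\sqrt r+1\le2\sqrt r$. So every coordinate of $H_j^\tr v_i(z)$ is at most $\eta/\sqrt r$ in absolute value, and $|H_j^\tr v_i(z)|\le\eta$.
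\end{proof}

\subsection{Random fields}

There is no continuous odd family of full-dimensional regular simplices in $S^n$ over $S^{\rho_n}$ \cite[Theorem B]{LMWb}. To reach larger $r$ we therefore use simplices of slightly smaller dimension.

\begin{lemma}\label{lem:random}
For every $\delta\in(0,1)$ there are $b>0$ and $M_0$ with the following property. If $M\ge M_0$, $r\le bM$, and $m=\lfloor(1-\delta)M\rfloor$, then there is a $\frac1m$-field in $\R^M$ over $S^{r-1}$.
\end{lemma}

\begin{proof}
Fields restrict to great subspheres, so we may assume that $r=\lfloor bM\rfloor\ge2$. Let $\Gamma_1,\dots,\Gamma_r$ be $M\times m$ matrices with independent $N(0,1/M)$ entries, and put $\Gamma(z)=\sum_\alpha z_\alpha\Gamma_\alpha$.

For an $M\times m$ matrix $A$, let $P(A)$ be the nearest point to $4A/\delta$, in the Frobenius norm, of the unit ball of the operator norm. This operation replaces each singular value $\sigma$ of $A$ by $\min(1,4\sigma/\delta)$. The map $P$ is odd, is $\frac4\delta$-Lipschitz in the Frobenius norm, and commutes with right multiplication by $O(m)$. Let $v_0,\dots,v_m\in S^{m-1}$ form a regular simplex, and define
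\[
Q(z)=P(\Gamma(z)),\qquad\Delta(z)=\{Q(z)v_0,\dots,Q(z)v_m\},\qquad F_{ij}(z,z')=\ip{Q(z)v_i}{Q(z')v_j}.
\]
Then $\Delta(-z)=-\Delta(z)$, and the vectors $Q(z)v_i$ sum to zero.
\smallskip

\noindent\textbf{Step 1: smoothness.}
Let $E$ be the event that all singular values of all the matrices $\Gamma(z)$ lie in $[\delta/4,3]$. On $E$, the matrix $Q(z)=\Gamma(z)\bigl(\Gamma(z)^\tr\Gamma(z)\bigr)^{-1/2}$ is an isometric embedding. Moreover, along a unit-speed great circle the first two derivatives of $\Gamma(z)$ have operator norm at most $3$. Apply the Cauchy integral formula for the inverse square root, with a fixed contour around $[\delta^2/16,9]$ in the right half-plane. It shows that on $E$ the first two derivatives of $Q$ along such a circle have operator norm at most some $\Lambda\ge1$ depending only on $\delta$. Set
\[
\theta=\frac{\eta^2}{30\Lambda},\qquad\kappa=\min\left(\frac\delta{24},\frac\theta{4\Lambda}\right),
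\]
and fix a $\kappa$-net $\mathcal N\subseteq S^{r-1}$ with at most $(1+\pi/\kappa)^r$ points.
\smallskip

\noindent\textbf{Step 2: concentration.}
For fixed $z$ and $t>0$, the singular values of $\Gamma(z)$ are within $\sqrt{m/M}+t$ of $1$ with probability at least $1-2e^{-Mt^2/2}$ \cite[Theorem II.13]{DS}. For $t=\delta/8$ this places them in $[3\delta/8,17/8]$. If this happens at every point of $\mathcal N$, then $\sup_z\|\Gamma(z)\|\le\frac{17}{8(1-\kappa)}\le3$, and every singular value of every $\Gamma(z)$ is at least $3\delta/8-3\kappa\ge\delta/4$. So $E$ holds.

Next fix $z$ and $z'$. By invariance under $O(m)$, the expectation of $Q(z)^\tr Q(z')$ is a scalar matrix $\tau I$. The matrices $\Gamma(z)$ and $\Gamma(z')$ are $\gamma$-correlated Gaussians. Expanding the entries of the odd map $P$ in Hermite polynomials therefore gives $\tau=\sum_{q\text{ odd}}a_q\gamma^q$, with $a_q\ge0$ and $\sum a_q\le1$. In particular $\min(0,\gamma)\le\tau\le1$. As a function of the underlying standard Gaussian vector, $F_{ij}(z,z')$ is $\frac8{\delta\sqrt M}$-Lipschitz. Gaussian concentration gives
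\[
\Pr\bigl(|F_{ij}(z,z')-\tau\ip{v_i}{v_j}|>\theta\bigr)\le2e^{-M\delta^2\theta^2/128}.
\]

Choose $b$ small and $M_0$ large in terms of $\delta$. By a union bound, there is an outcome in $E$ for which none of these deviations occurs for any $i,j$ and any $z,z'\in\mathcal N$. We may also assume that $1/m\le\theta$. Moving $z$ and $z'$ to nearby points of the net changes $F_{ij}$ by at most $2\Lambda\kappa$ and $\gamma$ by at most $2\kappa$. Hence for all $z,z'\in S^{r-1}$,
\begin{equation}\label{eq:uniform}
|F_{ij}(z,z')|\le3\theta\quad(i\ne j),\qquad F_{ii}(z,z')\ge\min(0,\gamma)-2\theta .
\end{equation}

\noindent\textbf{Step 3: the inequality \eqref{eq:field}.}
Let $i\ne j$, and let $f$ be the restriction of $F_{ij}(z,\cdot)$ to a unit-speed great circle through $z$ and $z'$. Then $|f|\le3\theta$ and $|f''|\le\Lambda$ on the whole real line. Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$ gives $|f'|\le2\sqrt{3\theta\Lambda}\le2\eta/\pi$. Since $F_{ij}(z,z)=-\frac1m$ and $d(z,z')\le\frac\pi2|z-z'|$, we get $F_{ij}(z,z')\ge-\frac1m-\eta|z-z'|$.

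Finally let $i=j$. If $|z-z'|\le\frac1{2\Lambda}$, then $F_{ii}(z,z')\ge1-\frac\pi4>0$. Otherwise $2\theta\le\eta|z-z'|$, and \eqref{eq:field} follows from \eqref{eq:uniform} because $\min(0,\gamma)\ge-\frac{1-\gamma}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\delta'>0$ be small in terms of $\delta$, and put $M=\lfloor(1-\delta')N\rfloor$ and $m=\lfloor(1-\delta')M\rfloor$. The hypothesis $1\le r\le bn$ forces $n\ge1/b$. So if $b$ is small enough, Lemma~\ref{lem:random} applied with $\delta'$ gives a $\frac1m$-field in $\R^M\subseteq\R^N$, and also $Lr\le N-M$. We can then choose a frame with images in the orthogonal complement of $\R^M$. Theorem~\ref{thm:induced} gives $2\dgh(S^n,S^k)\le\frac\pi2+\arcsin\frac1m$. For small $\delta'$ and $b$, this is at most $\frac\pi2+\frac{1+\delta}n$.
\end{proof}

\section{From the $2$-sphere to the $4$-sphere}

There is no room for a frame in $\R^3$, but here $\zeta_2$ is far enough from $\pi/2$ that we can do without one. In this section we measure angles in degrees, and put
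\[
\beta=\arcsin\tfrac13\approx19.47^\circ,\qquad\omega=90^\circ-\beta,\qquad\phi=2\beta-15^\circ,\qquad\text{so that}\quad\zeta_2=90^\circ+\beta .
\]
Identify $\R^3$ with $\mathbb C\oplus\R$ and $\R^2$ with $\mathbb C$. For a unit complex number $z$, let
\[
\Delta(z)=\Bigl\{\bigl(\sqrt{2/3}\,\xi,\ \iota/\sqrt3\bigr)\ :\ \iota=\pm1,\ \xi^2=\iota z\Bigr\}.
\]
This is a regular tetrahedron, so every point of $S^2$ is within $\omega$ of one of its vertices. Also $\Delta(-z)=-\Delta(z)$. Let $\psi=d(z,z')$ and $\sigma=\sin(\psi/2)$. Considering equal and opposite values of $\iota$ separately, we find that
\begin{equation}\label{eq:tetra}
\ip w{w'}\ge-\frac{1+2\sigma}3\qquad\text{for all }w\in\Delta(z),\ w'\in\Delta(z').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:24}]
For $y=(p,z)\in S^4$ with $p\neq0$, write $u=p/|p|$. Let $R$ consist of the following pairs $(x,y)$.
\begin{itemize}
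\item \emph{Equatorial pairs:} $z=0$ and $x=p$.
\item \emph{Polar pairs:} $|z|\ge\frac12$, $x\in\Delta(\hat z)$, and $d(x,u)\le\omega$. If $p=0$ we take $u=x$.
\item \emph{Band pairs:} $0<|z|<\frac12$, $d(x,u)\le\phi$, and $d(x,w)\le\omega-\phi$ for some $w\in\Delta(\hat z)$.
\end{itemize}
For a band pair, a suitable $x$ lies on the arc from $u$ to a nearest vertex. So $R$ is an odd correspondence. By \eqref{eq:lms} and \eqref{eq:odd}, it suffices to rule out two pairs with $d(x,x')>\zeta_2+d$. Suppose that such pairs exist. Then $d<\omega$.

Every pair has $\ip xp\ge0$, so \eqref{eq:half} shows as before that neither pair is equatorial. Band pairs satisfy $\ip xp\ge\cos30^\circ\cos\phi>\cos45^\circ$, that is, $d((x,0),y)<45^\circ$. So by the triangle inequality the two pairs are not both band pairs. We may therefore assume that $(x,y)$ is polar. With $\alpha=d(u,u')$, $\psi=d(\hat z,\hat z')$ and $\sigma=\sin(\psi/2)$, we have
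\begin{equation}\label{eq:cos}
c=|p||p'|\cos\alpha+|z||z'|\cos\psi .
\end{equation}

\noindent\textbf{Case 1:} $(x',y')$ is polar and $d\le45^\circ$.\\
Put $h=\sin(d/2)$. Then $\sigma^2\le4|z||z'|\sigma^2\le|y-y'|^2=4h^2$. Therefore
\[
-3\cos(\zeta_2+d)=c+2\sqrt2s=1+2h\bigl(2\sqrt2\cos(d/2)-h\bigr)\ge1+4h\ge1+2\sigma .
\]
With \eqref{eq:tetra}, this gives $d(x,x')\le\zeta_2+d$, a contradiction.
\smallskip

\noindent\textbf{Case 2:} $(x',y')$ is polar and $d>45^\circ$.\\
Put $e=180^\circ-d(x,x')$, so that $e<\omega-d<26^\circ$. By \eqref{eq:tetra} we have $1-\sigma\le\frac32(1-\cos e)$, and hence
\[
\cos\psi=1-2\sigma^2\le-1+4(1-\sigma)\le-1+6(1-\cos e)<0 .
\]
The triangle inequality gives $\alpha\ge d(x,x')-2\omega=2\beta-e$. We have $\cos2\beta=\frac79$, $\sin2\beta=\frac{4\sqrt2}9$ and $\tan(e/2)<\frac{2\sqrt2}9$. So \eqref{eq:cos} yields
\begin{align*}
c&\le\tfrac34\cos(2\beta-e)-\tfrac14+\tfrac32(1-\cos e)\\
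&\le\tfrac13\cos e+\tfrac{\sqrt2}3\sin e+\tfrac32(1-\cos e)\ \le\ \tfrac13\cos e+\tfrac{2\sqrt2}3\sin e=\cos(\omega-e).
\end{align*}
This contradicts $d<\omega-e$.
\smallskip

\noindent\textbf{Case 3:} $(x',y')$ is a band pair, with vertex $w'$.\\
We have $d(x,x')\le\omega+\alpha+\phi$ and $d(x,x')\le d(x,w')+\omega-\phi$. Therefore $\alpha>d+15^\circ$ and $d(x,w')>d+4\beta-15^\circ>d+62.8^\circ$. By \eqref{eq:tetra}, the latter inequality implies
\[
\sigma>\sigma_0(d):=\tfrac12\bigl(3\sin(d-27.2^\circ)-1\bigr).
\]
Applying Cauchy--Schwarz to \eqref{eq:cos} gives
\[
c^2\le|p'|^2\cos^2(d+15^\circ)+|z'|^2\max(0,\cos\psi)^2 .
\]
Since $0<\cos(d+15^\circ)<c$, this forces $\cos\psi>c$. In particular $\sigma<1/\sqrt2$. It also follows that the right side only increases if we replace $(|p'|^2,|z'|^2)$ by $(\frac34,\frac14)$. Rearranging,
\[
4\sigma^2(1-\sigma^2)=\sin^2\psi\ \le\ g(d):=1-4\cos^2d+3\cos^2(d+15^\circ).
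\]
Now $g(d)=\frac12-A\cos(2d-\vartheta)$ with $A>0$ and $\vartheta\approx46.9^\circ$. So on $[0^\circ,71^\circ]$ the function $g$ decreases until $\vartheta/2$ and then increases. We have $g(0^\circ)<0$ and the following values.
\[
\begin{array}{r|cccccc}
d&53^\circ&56^\circ&59^\circ&62^\circ&66^\circ&71^\circ\\\hline
g(d)\text{ is less than}&0&0.07&0.17&0.28&0.42&0.60\\
4\sigma_0(d)^2(1-\sigma_0(d)^2)\text{ is greater than}&0.09&0.18&0.30&0.44&0.62&
\end{array}
\]
The first column shows that $d>53^\circ$. On $[53^\circ,71^\circ]$ the function $\sigma_0$ is positive and increasing, and $4\sigma^2(1-\sigma^2)$ is increasing for $0\le\sigma\le1/\sqrt2$. Each entry of the bottom row exceeds the bound for $g$ in the next column. So $d$ lies in none of the five intervals of the table, which contradicts $d<\omega<71^\circ$.
\end{proof}

\section{General upper bounds: proving Theorem~\ref{thm:order}}

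As in \cite[Theorem 3.1]{HJ}, we collapse the pieces of a covering of $S^k$ to the points of a packing in $S^n$. We reserve two points for each piece. This allows us to include the identity map of the equator, so the centers of the covering need not be separated.

\begin{lemma}\label{lem:cover}
Let $0<\alpha\le\pi/8$. Suppose that $q_1,\dots,q_m\in S^k$ satisfy $\max_i|\ip y{q_i}|\ge\sin\alpha$ for all $y\in S^k$. Suppose also that $\RP^n$ contains $2m$ points at pairwise distance at least $4\alpha$. Then $2\dgh(S^n,S^{k'})\le\pi-2\alpha$ for all $n<k'\le k$.
\end{lemma}

\begin{proof}
Lift the given points to $p_{i,j}\in S^n\subseteq S^k$, where $i\in[m]$ and $j\in\{1,2\}$. Define
\[
R=\{(x,x):x\in S^n\}\ \cup\ \bigl\{\pm(p_{i,j},y)\ :\ \ip y{q_i}\ge\sin\alpha,\ d(y,-p_{i,j})\ge2\alpha\bigr\}.
\]
Every $y$ is at distance at least $2\alpha$ from one of $-p_{i,1}$ and $-p_{i,2}$, so $R$ is an odd correspondence. By \eqref{eq:odd}, to show that $\dis(R)\le\pi-2\alpha$ it suffices to check that
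\[
d(x,-x')+d(y,y')\ge2\alpha\qquad\text{for all }(x,y),(x',y')\in R .
\]
If both pairs are of the first kind, the sum is $\pi$. If $(x,y)$ is of the first kind and $(x',y')$ of the second, the sum is at least $d(-x',y')\ge2\alpha$. Now let both be of the second kind. If $x\ne-x'$, then $d(x,-x')\ge4\alpha$. If $x=-x'$, then $y$ and $y'$ lie in opposite caps of radius $\frac\pi2-\alpha$, so $d(y,y')\ge2\alpha$.

Finally, $R$ contains the diagonal of $S^n$, so it remains a correspondence when $y$ is restricted to a great sphere $S^{k'}$ containing $S^n$.
\end{proof}

We obtain the covering by choosing caps at random, following Rogers \cite{Rogers}. The packing comes from the Gilbert--Varshamov argument, as in \cite{LMWa}.

\begin{lemma}\label{lem:explicit}
Let $3\le n<k$ and $0<\alpha\le\pi/8$. If
\begin{equation}\label{eq:condition}
10\,k\log k\cdot(4\alpha)^n\le\cos^k\bigl(\alpha+2k^{-1/2}\bigr),
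\end{equation}
then $2\dgh(S^n,S^{k'})\le\pi-2\alpha$ for all $n<k'\le k$.
\end{lemma}

\begin{proof}
Put $\kappa=k^{-1/2}$ and $V=\cos^k(\alpha+2\kappa)$, noting that $\alpha+2\kappa<\pi/2$. For fixed $y\in S^k$ and uniformly random $q\in S^k$,
\[
\Pr\bigl(|\ip yq|\ge\sin(\alpha+\kappa)\bigr)=\frac{\int_{\alpha+\kappa}^{\pi/2}\cos^{k-1}t\,dt}{\int_0^{\pi/2}\cos^{k-1}t\,dt}\ge\frac{\kappa V}{2\kappa}=\frac V2 .
\]
Here we bounded the denominator using $\cos t\le e^{-t^2/2}$. Take a $\kappa$-net of $S^k$ with at most $(1+\pi\sqrt k)^{k+1}\le e^{2k\log k}$ points, and choose $m=\lceil4k\log k/V\rceil$ independent uniform points $q_i$. Since $e^{2k\log k}(1-V/2)^m<1$, with positive probability every point of the net is within $\frac\pi2-\alpha-\kappa$ of some $\pm q_i$. The $q_i$ then satisfy the first hypothesis of Lemma~\ref{lem:cover}.

A ball of radius $4\alpha$ in $\RP^n$ has normalized volume at most $\sin^n(4\alpha)$ \cite[Lemma 2.1]{LMWa}. So a maximal $4\alpha$-separated set has at least $(4\alpha)^{-n}$ points. By \eqref{eq:condition}, this is at least $10k\log k/V\ge2m$.
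\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Both upper bounds on $\pi-2\dgh$ follow from \eqref{eq:lmw}. For the lower bounds, put $\lambda=k/n$, fix $\delta\in(0,1)$, and let
\[
\alpha=\sqrt{\frac{(1-\delta)(n-2)\log\lambda}{k}} .
\]
Below, $o(1)$ refers to $\lambda\to\infty$ and is uniform in $n\ge3$. We have $\alpha^2\le(\log\lambda)/\lambda\to0$ and $k\alpha^2\ge(1-\delta)\log\lambda\to\infty$. Hence
\[
-\log\cos^k\bigl(\alpha+2k^{-1/2}\bigr)=(1+o(1))\frac{k\alpha^2}2=(1-\delta+o(1))\frac{n-2}2\log\lambda .
\]
On the other hand, using $k=n\lambda$ and $n\le3(n-2)$,
\begin{align*}
-\log\bigl(10k\log k\cdot(4\alpha)^n\bigr)&\ge\frac n2\log\lambda-\frac n2\log(16\log\lambda)-\log\lambda-\log\bigl(10n\log(n\lambda)\bigr)\\
&=(1-o(1))\frac{n-2}2\log\lambda .
\end{align*}
So the hypotheses of Lemma~\ref{lem:explicit} hold once $\lambda$ is large in terms of $\delta$, and then $\pi-2\dgh(S^n,S^k)\ge2\alpha$. Since $\delta$ is arbitrary, this proves the second statement.

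Taking $\delta=\frac12$, we get an integer $\lambda_0\ge3$ such that the gap is at least $\sqrt{2\log\lambda/(3\lambda)}$ whenever $\lambda\ge\lambda_0$. If $n<k<\lambda_0n$, apply Lemma~\ref{lem:explicit} to the sphere of dimension $\lambda_0n$, with $k$ in the role of $k'$. This bounds the gap below by the absolute constant $\sqrt{2\log\lambda_0/(3\lambda_0)}$, and the first statement follows.
\end{proof}

\section{Conclusion}

The order of $\pi-2\dgh(S^n,S^k)$ is now known for all $1\le n<k$, and the distance itself is known on a band of unbounded width next to the diagonal. Three natural strengthenings remain unproved.

First, our proof of Theorem~\ref{thm:exact} needs room for a frame, and the argument for Theorem~\ref{thm:24} is special to low dimension.

\begin{question}
Does Theorem~\ref{thm:exact} hold with $n_0=1$? In particular, is $2\dgh(S^n,S^{n+2})=\zeta_n$ for $3\le n<n_0$?
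\end{question}

Second, we do not know where equality in \eqref{eq:lms} ends. Theorem~\ref{thm:linear} shows that it holds up to $o(1/n)$ when $k/n\to1$. However, exact equality beyond $k=n+\rho_n$ cannot come from a continuous odd family of regular simplices over a great sphere.

\begin{question}
Is there $b>0$ such that $2\dgh(S^n,S^k)=\zeta_n$ whenever $n<k\le(1+b)n$?
\end{question}

Third, for fixed $n$ the two constants in Theorem~\ref{thm:order} differ by a factor of $\sqrt{n/(n-2)}$. The difference comes from the factor $k$ in \eqref{eq:condition}, which a covering by random caps pays and which the volume argument behind \eqref{eq:lmw} does not detect.

\begin{question}
For fixed $n\ge3$, is $\pi-2\dgh(S^n,S^k)=(2+o(1))\sqrt{(n-2)(\log k)/k}$ as $k\to\infty$?
\end{question}

\end{document}
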